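\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newcommand{\qedsymb}{\hfill{\rule{2mm}{2mm}}}
\newenvironment{proof}[1][]{\begin{trivlist}
\item[\hspace{\labelsep}{\bf\noindent Proof#1:\/}] }{\qedsymb\end{trivlist}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\def\E{{\bf E}}
\def\P{{\bf P}}
\def\one{{\bf 1}}
\def\lam{\lambda}
\def\Rea{\mathop{\rm Re}}
\def\TVD#1{\Vert{#1}\Vert_{\rm TV}}
\def\tmix{\tau_{\rm mix}}
\def\Unif{{\cal U}}

\begin{document}
\title{Two identities for semi-random transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semi-random transposition shuffle of $n$ cards repeatedly swaps the card
at a prescribed location with the card at a uniformly random location. It
is called cyclic-to-random if the prescribed location runs around the deck
in order. Mossel, Peres and Sinclair proved that the cyclic-to-random
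shuffle needs at least $(0.123+o(1))\,n\log n$ steps to mix, and that
$O(n\log n)$ steps suffice for every semi-random shuffle. We derive each of
these theorems from one elementary identity. For the lower bound, we color
the cards red and black, read the deck as the coefficients of a polynomial,
and write down how one step changes this polynomial. No eigenvalue problem,
complex function theory or coupling is needed, and the constant improves to
$0.161$. For the upper bound, we show that in Broder's marking scheme the
expected reciprocal of the number of marked cards can be computed exactly,
and does not depend on the prescribed locations.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The {\it mixing time\/} of a card shuffle measures how long it must be run
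before the order of the deck is nearly uniform. If each step swaps two
independently chosen random cards, the answer is about $\frac12 n\log n$,
as Diaconis and Shahshahani~\cite{DiSh} showed by exploiting the symmetry
of the chain. That symmetry is lost when one of the two choices follows a
fixed schedule. The basic example is Thorp's ``cyclic-to-random'' shuffle,
in which the scheduled location advances by one at every step. Every card
is touched within $n$ steps, so the coupon collector's lower bound does not
apply. Aldous and Diaconis~\cite{AlDi} asked for the mixing time of this
shuffle, and Mironov~\cite{Mironov}, who met it in the study of the RC4
cipher, bounded it by $O(n\log n)$.

Mossel, Peres and Sinclair~\cite{MPS} settled the order of magnitude by
proving an $\Omega(n\log n)$ lower bound. They solve the eigenvalue problem
for the motion of one card, locate a slow eigenvalue with the theorems of
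Hurwitz and Rouch\'e, compare two norms of its eigenfunction, and bound the
correlations between pairs of cards by a coupling. As they remark, Wilson's
method~\cite{wilson1,wilson2} could replace the coupling; it would still
take that eigenfunction as its input. We know of no other proof of the
lower bound. In the same paper they extend the $O(n\log n)$ upper bound to
all schedules, by following Broder's marking scheme through epochs of
length $2n$. Saloff-Coste and Z\'u\~niga~\cite{SZ} and
Ganapathy~\cite{Ganapathy} later obtained the optimal general bound
$n\log n+O(n)$. Their proofs use singular values and the $\ell^2$ analysis
of star transpositions, which rests on the representation theory
of~$S_n$~\cite{FOW}.

In this paper we give short, self-contained proofs of both theorems
of~\cite{MPS}. The simplification comes from two observations.
\begin{itemize}
\item
Assign to the cards numerical values that sum to zero, and take these
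values as the coefficients of a polynomial. One step of the
cyclic-to-random shuffle changes the polynomial by the explicit
rule~(\ref{eq:step}) below. At the point $e^{\zeta/n}$, where
$e^\zeta=1+\zeta$, this rule controls both the drift and the fluctuations.
Individual cards and pairs of cards are never followed, and the only
approximation is that of an integral by a Riemann sum.
\item
The first card marked by Broder's scheme is uniformly located in the whole
deck, and also uniformly located among the marked cards. Comparing these
two facts gives a closed linear recursion, which replaces the analysis by
epochs.
\end{itemize}

Several ingredients are borrowed. The rotating frame of reference, the
equation $e^\zeta=1+\zeta$ and the use of exponential weights come
from~\cite{MPS}. The second moment recursion, and the idea of applying it
to a two-colored deck, are Wilson's~\cite{wilson1,wilson2}.
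Jonasson~\cite{Jonasson} showed that an approximate eigenfunction is enough
for that method and used this to simplify the lower bound for the Rudvalis
shuffle; see also Nam and Nestoridi~\cite{NN}. Lemma~\ref{lem:moment} is a
version of their argument, and is proved in full. The marking rule is
Broder's (see~\cite{DiaconisBook}), in the form used
in~\cite{Mironov,MPS}. We have not found the identities~(\ref{eq:step})
and~(\ref{eq:recip}) in earlier work.

\subsection{Statement of main results}

Let $n\ge2$, and number the locations by $[n]=\{0,1,\dots,n-1\}$. Let
$R_1,R_2,\dots$ be independent and uniform on $[n]$. Let $L_1,L_2,\dots$ be
a sequence in $[n]$, either deterministic or random and independent of
$\{R_t\}$. Step $t$ of the {\bf semi-random transposition shuffle} swaps
the cards at locations $L_t$ and $R_t$. The {\bf cyclic-to-random shuffle}
is the case $L_t=t\bmod n$.

Write $\mu_t$ for the law of the deck after $t$ steps from a fixed initial
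order, and $\Unif$ for the uniform law on~$S_n$. The distance
$\TVD{\mu_t-\Unif}=\max_A|\mu_t(A)-\Unif(A)|$ is the same for all initial
orders, since the cards can be renamed. As in~\cite{MPS}, put
\[
\tmix=\min\Bigl\{t:\TVD{\mu_t-\Unif}\le\frac1{2e}\Bigr\}.
\]

\begin{Theorem}\label{th:lower}
The cyclic-to-random shuffle has mixing time $\Omega(n\log n)$. In detail,
let $\zeta$ be any nonzero complex root of $e^z=1+z$, and let
$\alpha=1+\Rea\zeta$. There is a constant $C=C(\zeta)$ such that, for all
$n\ge2$ and $t\ge0$,
\begin{equation}\label{eq:lower}
\TVD{\mu_t-\Unif}\ \ge\ 1-\frac Cn\,e^{2\alpha t/(n-1)} .
\end{equation}
Consequently
\[
\tmix\ \ge\ \frac{n\log n}{2\alpha}-O(n),
\qquad\mbox{and}\qquad
\tmix\ \ge\ \frac{n\log n}{|\zeta+1|}\quad\mbox{for all large }n .
\]
\end{Theorem}
The last inequality contains Theorem~1.1 of~\cite{MPS}. For the root
$\zeta=2.088\ldots+7.461\ldots i$ found there, $1/|\zeta+1|=0.123\ldots$,
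whereas $1/(2\alpha)=0.161\ldots$. The proof makes no use of these
numerical values.

\begin{Theorem}\label{th:upper}
For every semi-random transposition shuffle and every $t\ge1$,
\[
\TVD{\mu_t-\Unif}\ \le\ n(n-1)\Bigl(1-\frac1n\Bigr)^t .
\]
In particular, if $C_1>2$ and $t>C_1n\log n$, then
$\TVD{\mu_t-\Unif}\le n^{-(C_1-2)}$.
\end{Theorem}
{\bf Remark.} This is Theorem~1.2 of~\cite{MPS} with $C_0=2$ as its
threshold constant; the proof there gives a value above $4\cdot10^5$. We do
not recover the optimal value $C_0=1$ of~\cite{SZ,Ganapathy}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lower bound for the cyclic schedule}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Roots of $e^z=1+z$}

The argument itself needs only a root with positive real part. The last
inequality in the next lemma serves to compare our constant with that
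of~\cite{MPS}.

\begin{Lemma}\label{lem:roots}
The equation $e^z=1+z$ has a nonzero root. Every nonzero root $\zeta$
satisfies $\Rea\zeta>0$ and $2(1+\Rea\zeta)<|\zeta+1|$.
\end{Lemma}

\begin{proof}
For $x\ge0$, let $y=\sqrt{e^{2x}-(1+x)^2}$ and $z=x+iy$, so that
$|e^z|=|1+z|$. The difference of arguments, $y-\arctan\frac{y}{1+x}$, is
continuous in $x$, vanishes at $x=0$ and tends to infinity. So it equals
$2\pi$ for some $x>0$, and then $e^z=1+z$.

Now let $\zeta=x+iy$ be any nonzero root. It is not real, so by conjugation
we may take $y>0$. From $e^x\sin y=y$ we get $e^x=y/\sin y>1$. Thus $x>0$,
and $e^x\cos y=1+x$ gives $0<\tan y=y/(1+x)<y$. Together with $\sin y>0$,
this forces $y>2\pi$. Hence $|\zeta+1|=e^x\ge y>6$. This proves the last
inequality if $x\le2$. If $x>2$, use $e^x>1+x+x^2/2+x^3/6>2+2x$.
\end{proof}

\subsection{The deck as a polynomial}

Fix a nonzero root $\zeta$, and set
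\[
w=e^{\zeta/n},\qquad \lam=\Bigl(1-\frac1n\Bigr)w^{-1},\qquad b=|e^\zeta| .
\]
Since $\Rea\zeta>0$, we have $|w|>1$, and $|w^k|\le b$ for $0\le k\le n$.

After $t$ steps, we read the cards in cyclic order starting from location
$L_{t+1}$. Let $m=\lfloor n/2\rfloor$. Give the value $+1$ (red) to the
first $m$ cards of the initial reading, $-1$ (black) to the next $m$, and
$0$ to the remaining card if $n$ is odd. Each reading is then a
rearrangement $c=(c_0,\dots,c_{n-1})$ of these values, so $|c_k|\le1$ and
$\sum_kc_k=0$. One step of the shuffle turns $c$ into the reading $c'$
obtained as follows:
\begin{center}
choose $r\in[n]$ uniformly, swap entries $0$ and $r$, and move the first
entry to the end.
\end{center}
Our test function is
\[
F(c)=\sum_{k=0}^{n-1}c_kw^k,\qquad\mbox{which satisfies }|F(c)|\le bn .
\]
The swap adds $(c_0-c_r)(w^r-1)$ to this sum and puts $c_r$ first. Moving
$c_r$ to the end changes its weight from $1$ to $w^n$, after which all the
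weights are divided by $w$. Therefore
\begin{equation}\label{eq:step}
wF(c')=F(c)+c_0(w^r-1)+c_r(w^n-w^r).
\end{equation}

\subsection{The second moment}

\begin{Lemma}\label{lem:moment}
Let $K=b^2(4|\zeta|+25)$. For every reading $c$ and every complex $z$ with
$|z|\le bn$,
\[
\E\,|F(c')-\lam z|^2\ \le\ \Bigl(1-\frac1n\Bigr)|F(c)-z|^2+K .
\]
\end{Lemma}

\begin{proof}
Put $\xi=F(c')-\lam F(c)$. By~(\ref{eq:step}),
\[
w\xi=\frac{F(c)}n+c_0(w^r-1)+c_r(w^n-w^r),
\]
so $|\xi|\le5b$. Now average over $r$. The last term has mean $-F(c)/n$,
because $\sum_rc_r=0$, and so it cancels the first. This leaves
\[
w\,\E\xi=c_0\Bigl(\frac1n\sum_{r=0}^{n-1}e^{\zeta r/n}-1\Bigr).
\]
The average on the right is a Riemann sum for
$\int_0^1e^{\zeta u}\,du=(e^\zeta-1)/\zeta=1$, and the derivative of the
integrand has modulus at most $b|\zeta|$. Hence $|\E\xi|\le b|\zeta|/n$.
Finally, $F(c')-\lam z=\lam(F(c)-z)+\xi$, so
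\[
\E\,|F(c')-\lam z|^2\le|\lam|^2|F(c)-z|^2
+2\cdot2bn\cdot\frac{b|\zeta|}n+25b^2 ,
\]
and $|\lam|^2\le1-1/n$.
\end{proof}

\subsection{The distance from uniform}

\begin{proof}[ of Theorem~\ref{th:lower}]
Let $F_t$ be the value of $F$ after $t$ steps. Lemma~\ref{lem:moment} with
$z=\lam^tF_0$ shows that $v_t=\E|F_t-\lam^tF_0|^2$ satisfies
$v_{t+1}\le(1-1/n)v_t+K$, and $v_0=0$. A step takes a uniformly random
reading to another one, so the same lemma with $z=0$ shows that
$v=\E_\Unif|F|^2$ satisfies $v\le(1-1/n)v+K$. Thus
\[
\E|F_t-\lam^tF_0|^2\le Kn\qquad\mbox{and}\qquad\E_\Unif|F|^2\le Kn .
\]

The initial value is a geometric sum, $F_0=(1-w^m)^2/(1-w)$. It is nonzero
because $|w|>1$. As $n\to\infty$, the ratio $F_0/n$ tends to
$-(1-e^{\zeta/2})^2/\zeta$, which is also nonzero. So $|F_0|\ge\kappa n$
for all $n\ge2$, with $\kappa=\kappa(\zeta)>0$. Since
$1-1/n\ge e^{-1/(n-1)}$, it follows that
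\[
s:=|\lam^tF_0|\ \ge\ \kappa n\,e^{-\alpha t/(n-1)} .
\]
By Chebyshev's inequality, the event $\{|F|\ge s/2\}$ has probability at
least $1-4Kn/s^2$ under $\mu_t$, and at most $4Kn/s^2$ under $\Unif$. This
gives~(\ref{eq:lower}) with $C=8K/\kappa^2$.

In particular, the distance is at least $1/2$ whenever
$t\le\frac{n-1}{2\alpha}\log\frac n{2C}$, so
$\tmix\ge\frac{n\log n}{2\alpha}-O(n)$. The remaining assertions follow
from Lemma~\ref{lem:roots}, which provides a root and shows that
$0<2\alpha<|\zeta+1|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The upper bound for an arbitrary schedule}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[ of Theorem~\ref{th:upper}]
Conditioning on $\{L_t\}$, we may assume that this sequence is
deterministic. Cards are marked just before each swap, and marks are
permanent. At step~$1$, mark the card at $L_1$, and call it $a$. At step
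$t\ge2$, if the card at $L_t$ is unmarked, mark it provided that $R_t=L_t$
or that the card at $R_t$ is marked.

Let $M_t$ be the set of locations of the marked cards after step $t$, and
let $k_t=|M_t|$. The {\it view\/} $V_t$ is the deck with the marked cards
turned face down. It records where each unmarked card lies, and so
determines both $M_t$ and the set of marked cards. We prove two claims for
all $t\ge1$, of which the first is standard.

\medskip\noindent
{\bf Claim 1:} Given $V_t$, the $k_t!$ arrangements of the marked cards on
$M_t$ are equally likely.

\medskip\noindent
{\bf Claim 2:}
\begin{equation}\label{eq:recip}
\E\Bigl[\frac1{k_t}\Bigr]-\frac1n=\Bigl(1-\frac1n\Bigr)^t .
\end{equation}

These claims imply the theorem. By Claim~1, the deck is uniform given that
$k_t=n$, so $\TVD{\mu_t-\Unif}\le\P(k_t<n)$. The variable $1/k_t-1/n$ is
nonnegative, and is at least $1/(n(n-1))$ when $k_t<n$. Markov's inequality
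and Claim~2 therefore give
\[
\P(k_t<n)\le n(n-1)\Bigl(1-\frac1n\Bigr)^t\le n^2e^{-t/n}.
\]

\medskip\noindent
{\bf Proof of Claim 1:}
The case $t=1$ is trivial. Assume the claim at time $t$, condition on
$V_t$, and write $L=L_{t+1}$, $R=R_{t+1}$. Then $R$ is independent of the
arrangement and determines $V_{t+1}$. Each value of $R$ that creates no
mark maps the old arrangements bijectively to the new ones. A mark is
created exactly when $L\notin M_t$ and $R\in M_t\cup\{L\}$, and these
$k_t+1$ values of $R$ all lead to the same view. In this case the
$k_t!\,(k_t+1)$ equally likely pairs (old arrangement, $R$) produce each
new arrangement once: the location of the newly marked card reveals $R$,
and the swap can then be undone. In both cases the new arrangement is
uniform.

\medskip\noindent
{\bf Proof of Claim 2:}
Step~$1$ puts card $a$ at the uniform location $R_1$. Later steps permute
the locations independently of $R_1$, so the location of $a$ remains
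uniform on $[n]$. On the other hand, by Claim~1 this location is uniform on
$M_t$ given $V_t$. Computing in both ways the probability that $a$ is at
$L=L_{t+1}$ after step $t$, we find
\[
\E\Bigl[\frac{\one\{L\in M_t\}}{k_t}\Bigr]=\frac1n .
\]
If $L\in M_t$, then $k_{t+1}=k_t$. If $L\notin M_t$, then with conditional
probability $(k_t+1)/n$ a card is marked, which lowers the reciprocal by
$1/(k_t(k_t+1))$. Hence
\[
\E\Bigl[\frac1{k_t}-\frac1{k_{t+1}}\Bigr]
=\frac1n\,\E\Bigl[\frac{\one\{L\notin M_t\}}{k_t}\Bigr]
=\frac1n\Bigl(\E\Bigl[\frac1{k_t}\Bigr]-\frac1n\Bigr).
\]
So each step multiplies the left side of~(\ref{eq:recip}) by $1-1/n$. Since
$k_1=1$, the claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks and open problems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{enumerate}
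\item
The test function $F$ sees only the colors of the cards. So the lower
bound~(\ref{eq:lower}) holds even for the pattern of colors in a deck that
starts with its red and black halves separated.

\item
The proof of Theorem~\ref{th:upper} also bounds the separation distance: it
shows that $n!\,\mu_t(\sigma)\ge1-n^2e^{-t/n}$ for every $\sigma\in S_n$.
Is there an equally elementary proof of the total variation bound
$n\log n+O(n)$ of~\cite{SZ,Ganapathy}?

\item
Mossel, Peres and Sinclair conjectured that the cyclic-to-random shuffle
has a cutoff, and as far as we know this is still open. Does a cutoff occur
at time $n\log n/(2+2\Rea\zeta)$, where $\zeta$ is a nonzero root of
$e^z=1+z$ with least real part?
\end{enumerate}

\end{document}
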